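\documentclass[a4paper,12pt]{article}
\usepackage[parfill]{parskip}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\PGL}{\mathrm{PGL}(2,\mathbb{R})}
\newcommand{\SO}{\mathrm{SO}(2,\mathbb{R})}
\newcommand{\Ltwo}{\mathrm{L}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Short proofs for almost simple and three-dimensional groups\\ of automorphisms of toroidal circle planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Creutz, Ho and Steinke on almost simple connected groups of automorphisms of toroidal circle planes. The same method yields their description of 3-dimensional connected groups, without any classification of $\R^2$-planes. One case of that description needs a correction, which we prove and support by an example.
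\end{abstract}

\section{Introduction}

Minkowski planes abstract the geometry of the plane sections of a ruled quadric, cf.\ \cite{benz}. Those whose point set is a torus and whose circles are graphs of homeomorphisms are called flat. Omitting the Axiom of Touching from their definition gives the toroidal circle planes, a class that Polster \cite{polster} showed to be strictly larger. A general reference is \cite[Chapter 4]{PS}.

Schenkel \cite{schenkel} proved that the automorphisms of a flat Minkowski plane form a Lie group of dimension at most 6, and she found all planes for which this dimension is at least 4. Her method is to study the actions on the two factors of the torus. Creutz, Ho and Steinke carried these results over to toroidal circle planes in \cite{CHS1} and turned to dimension 3 in \cite{CHS2}. The purpose of this paper is to simplify the proofs of the two main theorems of \cite{CHS2}. The first of them is as follows.

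\begin{theorem}\label{simple}
Every almost simple connected group $S$ of automorphisms of a toroidal circle plane $\T$ is isomorphic to $\PSL$, and precisely one of the following holds.
\begin{enumerate}
\item All $(+)$-parallel classes, or all $(-)$-parallel classes, are fixed by $S$, and $\T$ is isomorphic to a half-classical Minkowski plane $\mathcal{M}(f,id)$.
\item In suitable coordinates $S$ consists of the maps $(x,y)\mapsto(\gamma(x),\gamma(y))$, $\gamma\in\PSL$. The diagonal is a circle, and it is fixed by $S$.
\end{enumerate}
\end{theorem}

Here $f$ is an orientation-preserving homeomorphism of $\mathbb{S}^1$, and the circles of $\mathcal{M}(f,id)$ are the graphs of the members of $\PSL\cup(\PGL\setminus\PSL)f$.

The proof in \cite{CHS2} uses the results on large groups from \cite{CHS1}, the list of simple Lie groups of small dimension, a two-stage analysis of the centre, the continuity of joining, and a density argument. None of these is needed below. One circle and one affine map exclude all proper covering groups of $\PSL$, and one circle with a symmetry of order 3 shows that the diagonal is a circle.

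For the second theorem, let $\Ltwo$ be the group of maps $x\mapsto ax+b$ with $a>0$. With $a>0$ and $b,c\in\R$ as parameters, put
\[
\Phi_d=\{(x,y)\mapsto(ax+b,a^dy+c)\}\quad(d\in\R),\qquad
\Phi_\infty=\{(x,y)\mapsto(x+b,ay+c)\}.
\]
For $k\in\R$, let $\Psi_k\cong\R\times\Ltwo\cong\Phi_0$ be the group of all maps
\[
(x,y)\mapsto\begin{cases}(ax,\,by+c)&\text{for }x\ge0,\\ (ab^kx,\,by+c)&\text{for }x\le0,\end{cases}
\qquad a,b>0,\ c\in\R.
\]
All these maps extend continuously to the torus.

\begin{theorem}\label{three}
Let $\Sigma$ be a connected group of automorphisms of a toroidal circle plane $\T$ with $\dim\Sigma=3$, and write $\Delta^\pm$ for its kernel on the set $\mathcal{G}^\pm$ of $(\pm)$-parallel classes. Up to interchanging $\mathcal{G}^+$ and $\mathcal{G}^-$, precisely one of the following holds.
\begin{enumerate}
\item No parallel class is fixed, and $\Sigma\cong\PSL$ acts diagonally in suitable coordinates. The diagonal is the only fixed circle, and $\Sigma$ is transitive on it.
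\item No point is fixed, and every $(+)$-parallel class is an orbit. Then $\Sigma\cong\PSL$, and $\T$ is isomorphic to a plane $\mathcal{M}(f,id)$.
\item No point is fixed, and there is exactly one fixed parallel class $\pi\in\mathcal{G}^+$, which is an orbit. Then $\Sigma\cong\Ltwo\times\SO$. The group $\Sigma/\Delta^+$ is $\Ltwo$ in its standard action on $\mathcal{G}^+\setminus\{\pi\}$, and $\Sigma/\Delta^-$ is $\SO$ in its standard action on $\mathcal{G}^-$.
\item There are exactly two fixed points, and they are parallel. Then $\Sigma\cong\Phi_0$. In suitable coordinates these points are $(0,\infty)$ and $(\infty,\infty)$, and $\Sigma=\Psi_0$ or $\Sigma=\Psi_1$.
\item There is exactly one fixed point $p$. Then the derived plane $\T_p$ is Desarguesian. In suitable coordinates $p=(\infty,\infty)$ and $\Sigma=\Phi_d$ for some $d\in\R\cup\{\infty\}$.
\end{enumerate}
\end{theorem}

In \cite{CHS2}, Cases 4 and 5 are obtained from the classifications of $\R^2$-planes in \cite{GLP} and \cite{groh}. We derive them directly from the Axiom of Joining. Apart from basic Lie theory, the only tool in the proofs of both theorems is the classical list of transitive actions on 1-manifolds.

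\begin{remark}\label{correction}
Theorem \ref{simple} and Cases 1, 2, 3 and 5 of Theorem \ref{three} are as stated in \cite{CHS2}. Case 4 differs in two ways. First, \cite{CHS2} also allows $\Sigma\cong\Phi_d$ with $d<0$, and we show that this never happens. Second, \cite{CHS2} asserts that the action is that of $\Psi_0$ whenever $\Sigma\cong\Phi_0$. \emph{That assertion is false}: in Section \ref{example} we construct a plane admitting $\Psi_1$. The two actions are inequivalent, because $\Psi_0$ has a 2-dimensional kernel on $\mathcal{G}^+$ whereas both kernels of $\Psi_1$ are 1-dimensional. The proofs of the theorems do not depend on Section \ref{example}.

The classical plane admits $\Psi_0$ and the group in Case 3. For nonclassical examples, see \cite{steinke} in Case 1 and \cite{AG,ho} in Case 5.
\end{remark}

\section{Preliminaries}

\subsection{Toroidal circle planes and derived planes}

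Let $X$ and $Y$ be copies of $\mathbb{S}^1=\R\cup\{\infty\}$. A \textit{toroidal circle plane} $\T$ has point set $X\times Y$. Its \textit{$(+)$-parallel classes} are the sets $\{x\}\times Y$ and its \textit{$(-)$-parallel classes} are the sets $X\times\{y\}$, so we identify $\mathcal{G}^+$ with $X$ and $\mathcal{G}^-$ with $Y$. Points in a common class are \textit{parallel}. The \textit{circles} are graphs of homeomorphisms $X\to Y$, and we do not distinguish between a homeomorphism and its graph. There is a single axiom.

\begin{quote}
\textit{Axiom of Joining}: exactly one circle passes through any three pairwise non-parallel points.
\end{quote}

In particular, circles with three common points are equal. A change of coordinates applies a homeomorphism to each factor and may interchange the factors.

The \textit{derived plane} $\T_p$ consists of the points not parallel to $p$. Its lines are the traces of the circles through $p$ and of the parallel classes that miss $p$.

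\subsection{The automorphism group}

An \textit{automorphism} is a permutation of the points that preserves the set of circles and the set of parallel classes. The automorphisms form a Lie group in the compact-open topology \cite[Theorem 1.1]{CHS1}. As in \cite{CHS2}, a \textit{connected group of automorphisms} is a connected Lie subgroup of it, and it is \textit{almost simple} if its Lie algebra is simple.

An element of such a group has the form $g=(g_X,g_Y)$, where $g_X$ and $g_Y$ are homeomorphisms of $X$ and $Y$. It takes the circle $f$ to $g_Yfg_X^{-1}$. Hence
\begin{equation}\label{conj}
g\text{ fixes the circle }f\quad\Longleftrightarrow\quad g_Y=fg_Xf^{-1}.
\end{equation}
The next lemma is known, cf.\ \cite[Lemma 4.4.2]{PS}. We include a proof.

\begin{lemma}\label{rigid}
If $g=(g_X,g_Y)$ is an automorphism and each of $g_X$, $g_Y$ has at least three fixed points, then $g=id$.
\end{lemma}

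\begin{proof}
Some circle $f$ passes through three fixed points and is therefore fixed. By \eqref{conj} it suffices to show that $g_X=id$. Otherwise let $I$ be a component of the set of points moved by $g_X$. Its end points $a,b$ are distinct and fixed, and there is a third fixed point $c$. The circle $f'$ through the fixed points $(a,f(b))$, $(b,f(a))$, $(c,f(c))$ is fixed as well, so $f^{-1}f'$ commutes with $g_X$. Now $f^{-1}f'$ interchanges $a$ and $b$ and fixes $c$. Thus it reverses $I$ and has a unique fixed point in $I$. This point is fixed by $g_X$, a contradiction.
\end{proof}

\subsection{Some results on transformation groups}

When a connected Lie group acts on $\mathbb{S}^1$, a non-trivial orbit contains an interval and so is open. The non-trivial orbits are therefore the components of the complement of the set of fixed points. The actions on them are given by a theorem of Lie and Brouwer, cf.\ \cite{brouwer} or \cite[96.30]{salzmann}.

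\begin{theorem}[Brouwer's Theorem]\label{brouwer}
Suppose that a connected Lie group $G$ acts continuously, effectively and transitively on a connected 1-manifold $O$. Up to equivalence, one of the following holds.
\begin{enumerate}
\item[(a)] $O=\mathbb{S}^1$ and $G$ is the rotation group $\SO$.
\item[(b)] $O=\R$ and $G$ is the translation group or $\Ltwo$.
\item[(c)] $G$ is a covering group of $\PSL$, and an equivariant covering map takes $O$ onto the projective line $\R\cup\{\infty\}$.
\end{enumerate}
\end{theorem}

We say that a non-trivial orbit has type (a), (b) or (c) according to the group induced on it.

If $H$ is a closed subgroup of a Lie group $G$ and $G/H$ injects continuously into an $n$-manifold, then $\dim H\ge\dim G-n$ by invariance of domain. In particular, fixing a point of $X$ or of $Y$ lowers the dimension of a group by at most 1.

\section{Proof of Theorem \ref{simple}}

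Let $S$ be an almost simple connected group of automorphisms of $\T$. Lemma \ref{nocover} identifies $S$ and its actions on the factors. Lemmas \ref{half} and \ref{diagonal} then treat the two cases of the theorem.

On a non-trivial orbit in $X$ or $Y$ the kernel of $S$ is discrete, so the orbit has type (c). It provides a covering homomorphism $\rho:S\to\PSL$, whose kernel is the centre of $S$. Since all automorphisms of $\PSL$ are induced by $\PGL$, we may use the same $\rho$ for all such orbits.

As $\Ltwo$ is simply connected, $\rho$ identifies the identity component of $\rho^{-1}(\Ltwo)$ with $\Ltwo$. In a non-trivial orbit, take a component of the preimage of $\R\subset\R\cup\{\infty\}$ and identify it with $\R$ by the covering map. We call it an \textit{affine arc}. The subgroup $\Ltwo$ of $S$ acts on this arc in the standard way and fixes its one or two end points. The idea of joining points on the diagonal of two such arcs is taken from the proof of \cite[Lemma 3.4]{CHS2}.

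\begin{lemma}\label{nocover}
The map $\rho$ is an isomorphism, and on each factor $S$ acts either trivially or as $\PSL$ acts on the projective line.
\end{lemma}

\begin{proof}
It is enough to show that every affine arc has only one end point. For then each non-trivial orbit is a whole factor and covers the projective line once, and $\ker\rho$ acts trivially on the torus.

Suppose that an affine arc, say in $Y$, has distinct end points $y_-$ and $y_+$ at $-\infty$ and $+\infty$. The element $t\mapsto2t$ of $\Ltwo$ fixes $y_-,0,y_+\in Y$, so by Lemma \ref{rigid} it fixes at most two points of $X$. Hence $S$ is non-trivial on $X$, and an affine arc in $X$ has only one end point. That is, $X=\R\cup\{\infty\}$ with the standard action of $\Ltwo$.

Let $f$ be the circle through $(\infty,y_-)$, $(0,0)$ and $(1,1)$, and put $s=f^{-1}(y_+)$. In $Y\setminus\{y_-\}$ the point $1$ lies between $0$ and $y_+$, so $s>1$. Therefore some $g\in\Ltwo$ fixes $s$ and takes $1$ to $0$. It maps
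\[
(\infty,y_-),\ (1,1),\ (s,y_+)\qquad\text{to}\qquad(\infty,y_-),\ (0,0),\ (s,y_+).
\]
Both triples lie on $f$, so $g$ fixes $f$. But $g_X$ fixes only $s$ and $\infty$, while $g_Y$ fixes $y_-$, $s$ and $y_+$. This contradicts \eqref{conj}.
\end{proof}

The next lemma is due to Schenkel for flat Minkowski planes, cf.\ \cite[Theorem 4.4.10]{PS}.

\begin{lemma}\label{half}
If $S$ is trivial on one factor, then $\T$ is isomorphic to a plane $\mathcal{M}(f,id)$.
\end{lemma}

\begin{proof}
Assume that this factor is $X$, and coordinatise $X$ so that $id$ is a circle. Let $r$ be an orientation-reversing circle. All members of $\PSL\cup\PSL\,r$ are circles. They already join every triple of pairwise non-parallel points, because $\PSL$ is transitive on the triples of a given orientation. Hence there are no other circles, and we can take $f=-r$.
\end{proof}

If $S$ is trivial on neither factor, then it acts diagonally by Lemma \ref{nocover}. The remaining step uses the classical fact that a continuous periodic function has horizontal chords of every length.

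\begin{lemma}\label{diagonal}
If $S$ acts diagonally, then the diagonal is a circle.
\end{lemma}

\begin{proof}
Identify the projective line with $\R/\mathbb{Z}$ so that $\SO\le S$ acts by $(x,y)\mapsto(x+t,y+t)$. Let $f$ be the circle through $(0,0)$, $(\frac13,\frac13)$ and $(\frac23,\frac23)$. It preserves orientation, so $f(x)=x+h(x)$ for a continuous function $h:\R/\mathbb{Z}\to\R$ with $h(0)=0$. The rotation by $\frac13$ permutes the three points and hence fixes $f$. Thus $h$ has period $\frac13$.

For any $t$, the function $x\mapsto h(x+t)-h(x)$ has mean value zero. So it vanishes at some point, and by periodicity at three points. The rotated circle $x\mapsto x+h(x+t)$ therefore meets $f$ three times and equals $f$. As $t$ is arbitrary, $h$ is constant, and $f=id$.
\end{proof}

This completes the proof of Theorem \ref{simple}.

\section{Proof of Theorem \ref{three}}

Let $\Sigma$ and $\Delta^\pm$ be as in the theorem. The five cases exclude each other, since their fixed points and fixed parallel classes differ. Lemma \ref{count} separates the cases, and Lemmas \ref{onepoint} and \ref{twopoints} deal with groups that fix a point.

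\begin{lemma}\label{count}
Either one of Cases 1, 2 and 3 holds or, after possibly interchanging the factors, all non-trivial orbits in $X$ and $Y$ have type (b) and $\Sigma$ fixes exactly one point of $Y$ and exactly one or two points of $X$.
\end{lemma}

\begin{proof}
If some orbit has type (c), then $\Sigma$ is almost simple because $\dim\Sigma=3$, and Section 3 gives Case 1 or Case 2. For the uniqueness in Case 1, note that a fixed circle $f$ commutes with $\PSL$. So $f(x)$ is fixed by the stabiliser of $x$, and $f(x)=x$.

Now assume that no orbit has type (c). Let $m$ and $n$ be the numbers of fixed points in $X$ and $Y$, where we may take $n\le m\le\infty$. If $n\ge2$, then the stabiliser of one further point in each factor has positive dimension, contrary to Lemma \ref{rigid}. So either $n=0$ and $\Sigma$ induces $\SO$ on $Y$, or $n=1$ and it induces a subgroup of $\Ltwo$. In both cases $\dim\Delta^-\ge2-n$. By Lemma \ref{rigid}, only the identity of $\Delta^-$ fixes three points of $X$. Hence $m\le2$ and
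\begin{equation}\label{dim}
2-n\le\dim\Delta^-\le3-m,
\end{equation}
so that $m\le n+1$. If $(m,n)=(0,0)$, then $\Sigma$ embeds in $\SO\times\SO$, which is too small. If $(m,n)=(1,0)$, then $\Sigma$ embeds in the connected 3-dimensional group $\Ltwo\times\SO$ and so equals it. This is Case 3. The pairs $(1,1)$ and $(2,1)$ remain.
\end{proof}

From now on we are in the second alternative of Lemma \ref{count}, and $p=(\infty,\infty)$ is a fixed point. A circle through $p$ is a homeomorphism of $\R$ and is determined by its values at $0$ and $1$. Its stabiliser in $\Sigma$ therefore has dimension at least $3-2=1$. In view of \eqref{conj} we obtain the following.

\begin{quote}
$(*)$\quad Every circle through $p$ is fixed by a one-parameter subgroup of $\Sigma$ whose actions on $X$ and on $Y$ are non-trivial and conjugate.
\end{quote}

Recall that a non-trivial one-parameter subgroup of $\Ltwo$ consists either of all translations or of all dilations with a given centre.

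\begin{lemma}\label{onepoint}
If $p$ is the only fixed point, then Case 5 holds.
\end{lemma}

\begin{proof}
In suitable coordinates $\Sigma\le\Ltwo\times\Ltwo$, and the group induced on each factor contains all translations. So $\Delta^-$ is a subgroup of $\Ltwo$ of positive dimension that is normalised by the translations. It contains all of them: either it consists of translations, or they arise as commutators with one of its dilations. The same applies to $\Delta^+$. Thus $\Sigma$ contains the translation group $\R^2$, and its linear parts form a one-parameter group of diagonal matrices. This means that $\Sigma=\Phi_d$ for some $d\in\R\cup\{\infty\}$.

We show that every circle $f$ through $p$ is an affine function. Then $\T_p$ is the real affine plane. If the group in $(*)$ acts on both factors by translations, then $f(x+t)=f(x)+\lambda t$ for some $\lambda$, and we are done. Otherwise it acts on both by dilations. After translating $f$, we then have $f(ax)=a^ef(x)$ for all $a>0$ and some $e>0$. Hence
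\[
f(x)=\alpha x^e\quad(x\ge0),\qquad f(x)=-\beta|x|^e\quad(x\le0),\qquad \alpha\beta>0.
\]
The function $\delta(x)=f(x+1)-f(x)$ has no zero. For $e=1$ it is constant on $[0,\infty)$. For $e\ne1$ its absolute value has the same limit, $0$ or $\infty$, at both ends of $\R$. In either case $\delta$ takes some value $c$ twice. The circles $x\mapsto f(x+1)$ and $x\mapsto f(x)+c$ then share two points besides $p$, so $\delta$ is constant. This forces $e=1$ and $\alpha=\beta$.
\end{proof}

\begin{lemma}\label{twopoints}
If $\Sigma$ fixes the two points $0$ and $\infty$ of $X$, then Case 4 holds.
\end{lemma}

\begin{proof}
By \eqref{dim} we have $\dim\Delta^-=1$, so $\Sigma$ induces $\Ltwo$ on $Y$. Let $X_+$ and $X_-$ be the components of $X\setminus\{0,\infty\}$. Both are orbits of type (b), so an element without fixed points in $X_\pm$ acts there as a translation.

1) We claim that all of $\Sigma$ acts on $X_\pm$ by translations. By Lemma \ref{rigid}, $\Delta^-$ acts freely on $X_\pm$, and so it maps isomorphically onto the translation group of each. For $c\in\R$, apply $(*)$ to a circle through $p$ and $(0,c)$. The resulting group $H_c$ fixes $0\in X$, hence $c\in Y$, and so induces on $Y$ the dilations with centre $c$. Its non-trivial elements have just two fixed points in $Y$ and thus, by \eqref{conj}, none in $X_\pm$. The dilations generate $\Ltwo$, so $\Delta^-$ and the groups $H_c$ generate $\Sigma$. The claim follows.

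2) We can now identify $X_+$ and $X_-$ with the positive and negative half-lines so that each $g\in\Sigma$ acts on each of them as multiplication by a positive number. Let $a$ be the multiplier on $X_+$ and let $g_Y(y)=by+c$. Then $g\mapsto(a,g_Y)$ is an isomorphism $\Sigma\to\R_{>0}\times\Ltwo$. The multiplier on $X_-$ is a continuous character of this group that is non-trivial on $\Delta^-$. So it equals $a^eb^k$ for some $e\ne0$ and $k\in\R$.

3) Suppose that $e<0$. The element $g\in\Delta^-$ with $a=2$ satisfies $g_X(x)>x$ for all real $x\ne0$. If $f$ is a circle through $p$, then $fg_X-f$ vanishes at $0$ and has constant sign elsewhere, so it takes some value $c\ne0$ twice. The circles $fg_X$ and $f+c$ then share two points besides $p$ but differ at $0$, which is impossible.

Hence $e>0$, and the coordinate $-|x|^{1/e}$ on $X_-$ gives $\Sigma=\Psi_{k'}$ with $k'=k/e$. If $k'\ne0$, the further change $x\mapsto\sgn(x)|x|^{1/k'}$ on $X$ turns $\Psi_{k'}$ into $\Psi_1$.
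\end{proof}

This completes the proof of Theorem \ref{three}.

\section{A plane admitting $\Psi_1$}\label{example}

This section justifies Remark \ref{correction}. We deform the classical plane by bending its circles at $x=0$ and $x=\infty$. The bending was suggested by Pierce's generalised Moulton planes \cite{pierce}.

Let $0<\eps<\frac13$. Represent $\gamma\in\PGL$ by a matrix of determinant $\pm1$ with first column $(r,s)^{\mathsf T}$, and put
\[
h_\gamma(z)=z\bigl(s^2|z|+r^2|z|^{-1}\bigr)^{\eps\sgn z},\qquad h_\gamma(0)=0,\qquad h_\gamma(\infty)=\infty.
\]
On each open half-line,
\begin{equation}\label{lip}
1-\eps\le\frac{d\log|h_\gamma(z)|}{d\log|z|}\le1+\eps,
\end{equation}
so $h_\gamma$ is an orientation-preserving homeomorphism of $\mathbb{S}^1$. Let $F_\gamma=h_\gamma\circ\gamma:Y\to X$ and $f_\gamma=F_\gamma^{-1}$. For $a>0$ and $\tau(y)=by+c$ with $b>0$, substitution gives
\begin{equation}\label{sym}
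F_{a\gamma}=aF_\gamma,\qquad F_{-1/\gamma}=-1/F_\gamma,\qquad F_{\gamma\tau}(y)=b^{\eps\sgn\gamma(\tau y)}F_\gamma(\tau y).
\end{equation}
Hence the set of graphs of the maps $f_\gamma$ is invariant under
\begin{equation}\label{group}
(x,y)\mapsto(ab^{-\eps\sgn x}x,\ by+c).
\end{equation}
These transformations form the group $\Psi_{2\eps}$, which becomes $\Psi_1$ after a change of coordinates.

\begin{theorem}\label{exists}
For sufficiently small $\eps>0$, the maps $f_\gamma$, $\gamma\in\PGL$, are the circles of a toroidal circle plane.
\end{theorem}

Fix distinct points $x_1,x_2,x_3\in X$, and let $\Theta$ be the manifold of triples of distinct points of $Y$ with the same orientation as $(x_1,x_2,x_3)$. Consider
\[
E:\PSL\to\Theta,\qquad\gamma\mapsto(f_\gamma(x_1),f_\gamma(x_2),f_\gamma(x_3)).
\]
This map is smooth: for $x\ne0,\infty$ use \eqref{lip} and the implicit function theorem, and for $x=0,\infty$ note that $f_\gamma(x)=\gamma^{-1}(x)$. We will show that it is bijective.

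\begin{lemma}\label{proper}
The map $E$ is proper.
\end{lemma}

\begin{proof}
Suppose that $E(\gamma_j)=(y_{1j},y_{2j},y_{3j})$ converges to $(y_1,y_2,y_3)\in\Theta$. Pass to a subsequence for which $\gamma_j^{-1}(0)\to\alpha$ and $\gamma_j^{-1}(\infty)\to\beta$. If $\alpha=\beta$, we may assume that $y_1,y_2\ne\alpha$. Then the cross ratio $\gamma_j(y_{1j})/\gamma_j(y_{2j})$ tends to $1$, and \eqref{lip} gives the contradiction $x_1=x_2$.

So $\alpha\ne\beta$, and we can write $\gamma_j=a_j\gamma_j'$ with $a_j>0$ and $(\gamma_j')$ convergent. Choose $i$ with $y_i\ne\alpha,\beta$. The equation $x_i=a_jF_{\gamma_j'}(y_{ij})$ shows that $(a_j)$ converges in $(0,\infty)$. Hence $(\gamma_j)$ converges.
\end{proof}

\begin{lemma}\label{local}
For sufficiently small $\eps$, independently of $x_1,x_2,x_3$, the map $E$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
A tangent vector at $\gamma$ assigns a velocity to each point $y=f_\gamma(x)$, with $x$ held fixed. It thus defines a vector field on $Y$. We must show that a non-zero tangent vector gives a field with at most two zeros.

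We will check that the fields are exactly those of the form $(A+Bu+Cw)\,\partial_y$ with $A,B,C\in\R$, where
\begin{itemize}
\item $u$ is a strictly increasing function of $y\in\R$, and $w$ is a strictly concave function of $u$;
\item the field vanishes at $\infty$ only if $C=0$.
\end{itemize}
This suffices. For $C\ne0$ there are at most two real zeros, and for $C=0$ a non-zero field has at most one. The fields also form a 3-dimensional space, so only the zero vector gives the zero field.

By \eqref{sym} we may move $\gamma(\infty)$ to $\infty$ or to $-1$, and then assume that $\gamma=id$ or $\gamma(y)=(1+y)/(1-y)$. Write $\eta=\eps\sgn\gamma(y)$.

\textit{Case 1:} $\gamma=id$. Along the tangent vector $\left(\begin{smallmatrix}\lambda&\mu\\ \nu&-\lambda\end{smallmatrix}\right)$ we have, to first order,
\[
\log|F_\gamma(y)|=(1-\eta)\log|\gamma(y)|+2\eta\log r.
\]
Implicit differentiation gives the field $-\bigl(\mu+2\lambda y/(1-\eta)-\nu y^2\bigr)\partial_y$. The velocities of $\gamma^{-1}(0)$ and $\gamma^{-1}(\infty)$ agree with this formula. So we can take $u=y/(1-\eta)$ and $w=-y^2$.

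\textit{Case 2:} $\gamma(y)=(1+y)/(1-y)$. Here $\eta=\eps$ for $|y|<1$ and $\eta=-\eps$ for $|y|>1$, and
\[
\log|F_\gamma(y)|=\log\left|\frac{1+y}{1-y}\right|+\eta\log\frac{1+y^2}{|1-y^2|}.
\]
The reciprocal of the derivative of this function is
\[
w=\frac{1-y^4}{2(1+2\eta y+y^2)}=\frac{1-y^2}{2}+\eta\,\frac{y^3-y}{1+2\eta y+y^2}.
\]
Varying $c$, $b$ and $a$ in \eqref{group} produces the fields with coefficients $1$, $y+\eps|w|$ and $-w$. They are independent and so span all the fields. Put $u=y+\eps|w|+\eps w$, which is $y+2\eps w$ for $|y|\le1$ and $y$ elsewhere. Since $w\sim-y^2/2$ at infinity, the condition at $\infty$ holds.

The second expression for $w$ shows that $w''=-1+O(\eps)$ uniformly for $y\ne\pm1$. For small $\eps$, therefore, $w'$ decreases strictly on each of the three intervals bounded by $\pm1$. Its one-sided values are $-1/(1+\eta)$ at $y=1$ and $1/(1-\eta)$ at $y=-1$. In particular $1+2\eps w'>0$ on $(-1,1)$, so $u$ is strictly increasing. Moreover
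\[
\frac{dw}{du}=\frac{w'}{1+2\eps w'}\quad(|y|<1),\qquad\frac{dw}{du}=w'\quad(|y|>1).
\]
Both formulas give $-1/(1-\eps)$ at $y=1$ and $1/(1+\eps)$ at $y=-1$. Hence $dw/du$ is continuous and strictly decreasing, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
By Lemmas \ref{proper} and \ref{local}, $E$ is a covering map between connected manifolds. Letting $\eps$ tend to $0$ gives a homotopy from $E$ to the homeomorphism $\gamma\mapsto(\gamma^{-1}(x_i))_i$. So $E$ is surjective on fundamental groups and has only one sheet. This is the Axiom of Joining for triples of points whose two projections have the same orientation. The other triples reduce to these, because $F_{\gamma\sigma}=F_\gamma\sigma$ for $\sigma(y)=-y$.
\end{proof}

\end{document}
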